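\documentclass{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Fms}{\mathcal F^{ms}}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Planar networks in types $B$ and $C$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Izosimov showed that plabic graphs which are axially symmetric up to square moves model the symplectic and odd orthogonal groups, together with their standard Poisson structures and total positivity. We give a short proof that treats both types at once. Membership in the group follows from Cramer's rule. The Poisson bracket on weights is defined by averaging over the reflection, and its comparison with type $A$ comes down to differentiating an even function at zero. We also prove the underlying type $A$ theorem of Gekhtman, Shapiro, and Vainshtein, by adding up areas of polygons.
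\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A weighted planar network with $n$ sources and $n$ sinks determines an $n\times n$ matrix of path sums, Postnikov's \emph{boundary measurement matrix} \cite{Pos}. It is totally nonnegative when the weights are positive, and Gekhtman, Shapiro, and Vainshtein \cite{GSV} proved that a log-canonical bracket on the weights induces the standard Poisson bracket on $GL_n$. Izosimov \cite{Izo} extended both facts to $Sp_{2k}$ and $O_{2k+1}$ by means of \emph{move-symmetric} graphs, see Theorem~\ref{main}.

The proof in \cite{Izo}, the only one we know of, has three stages. First, the matrix is shown to be invertible, and its behavior under recoloring is found by passing to the Grassmannian. Second, a bracket is constructed using the theory of Poisson involutions, which requires square moves and an involution of $GL_n$ to be Poisson maps. Third, this bracket is shown to be log-canonical by two computations, one for each type.

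The aim of this note is to give a simpler argument. One bijection and Cramer's rule replace the first stage. We then write the bracket down directly, by one formula for both types. It is log-canonical by definition, and we never need to know that a square move or an involution is Poisson. The type $A$ Poisson theorem, which is quoted in \cite{Izo}, is given a short proof as well. Our proof of Theorem~\ref{main} thus rests only on Postnikov's basic properties of boundary measurements and on Talaska's flow formula \cite{Tal}, all of which are also used in \cite{Izo}.

Several ideas below come from earlier work. From \cite{Izo} we take the statement of Lemma~\ref{equiv} and the observation that invariant functions on $GL_n$ have gradients tangent to the fixed subgroup; both are proved here. The correspondence between flows and orientations is from \cite{Pos,PSW}, and the resulting symmetry of minors for strictly symmetric graphs goes back to Karpman and Su \cite{KS,Kar}. Averaging is suggested by the general description of brackets on fixed loci \cite{FV,Xu}. The bracket on weights is written as a sum over vertices in \cite{GSV,GK}, and there are quantum and noncommutative versions of the type $A$ theorem \cite{CS,AOS}. The functions on faces in our proof of that theorem are of the kind used for t-embeddings and origami maps \cite{CLR}, which Galashin \cite{Gal} relates to the differential of the boundary measurement map.

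\subsection{Plabic graphs and the general linear group}

\paragraph{Graphs and weights.}
We work in the setting of \cite{Izo}. An \emph{$n\times n$ plabic graph} $\Gamma$ is a finite graph drawn in a rectangle without crossings. Each vertical side carries $n$ univalent vertices, numbered upwards by $[n]=\{1,\dots,n\}$. The remaining vertices are internal and are colored black or white, and every component reaches the boundary. The \emph{faces} are the components of the complement of $\Gamma$. A \emph{weighting} $y$ assigns a number $y_a\in\C^*$ to each face $a$, with $\prod_a y_a=1$. The weightings form a torus $\F(\Gamma)$. Two weighted graphs are \emph{concatenated} by gluing the right side of one to the left side of the other and multiplying the weights of the faces that merge.

Let $\partial a$ be the $1$-chain formed by the edges bounding $a$, traversed counter-clockwise. An integer $1$-chain $c$ whose boundary vanishes at all internal vertices can be written as $\sum m_a\partial a$, with $m$ unique up to an additive constant. Its weight is $\wt(c):=\prod y_a^{m_a}$. Equivalently, $\wt(c)=\prod x_e^{c_e}$, where $x_e$ are any weights on directed edges for which this product equals $y_a$ when $c=\partial a$. Such edge weights exist for every $y$.

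\paragraph{Boundary measurements.}
Call an orientation of $\Gamma$ \emph{admissible} if every white vertex has exactly one incoming edge and every black vertex has exactly one outgoing edge. It is \emph{perfect} if, in addition, the left boundary vertices are sources and the right ones are sinks. Given a perfect orientation, the matrix $A=\Meas(y)$ is defined by
\[
A_{ij}:=\sum_{\gamma}(-1)^{\wind(\gamma)}\wt(\gamma),
\]
where $\gamma$ runs over directed paths from source $i$ to sink $j$, and $\wind(\gamma)$ counts the full turns of the tangent to $\gamma$. The series represents a rational function on $\F(\Gamma)$, which does not depend on the perfect orientation \cite[Lemma 4.3, Theorem 10.1]{Pos}. Statements about $\Meas(y)$ refer to points where it is defined.

For $I,J\subset[n]$ of equal size, a \emph{flow from $I$ to $J$} is a vertex-disjoint family of simple directed cycles and simple directed paths, in which the paths join the sources in $I$ to the sinks in $J$. Let $Z_{I,J}$ be the sum of the weights of these flows. Talaska's formula gives the minor of $A$ with rows $I$ and columns $J$:
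\begin{equation}\label{flow}
\det A_{I,J}=Z_{I,J}/Z_{\emptyset,\emptyset}.
\end{equation}
(It is stated in \cite[Theorem 1.1]{Tal} for Pl\"ucker coordinates, which in a rectangle are exactly these minors.) In particular, for positive weights $A$ is defined and \emph{totally nonnegative}: it has no negative minors.

\paragraph{Poisson brackets.}
For two functions $h_1,h_2$ on the set of faces and a cyclic sequence of faces $a_1,\dots,a_d$, put
\begin{equation}\label{area}
S(h_1,h_2):=\frac12\sum_{p\in\mathbb Z/d}\bigl(h_1(a_p)h_2(a_{p+1})-h_1(a_{p+1})h_2(a_p)\bigr).
\end{equation}
This is the signed area of the polygon with vertices $(h_1(a_p),h_2(a_p))$. It is bilinear, skew-symmetric, and unchanged when a constant is added to either function. Write $S_v$ when the sequence goes counter-clockwise around an internal vertex $v$, and set
\begin{equation}\label{q}
q:=\sum_{v\text{ white}}S_v-\sum_{v\text{ black}}S_v .
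\end{equation}
The matrix $(q_{ab})$ of this form is the signed adjacency matrix of the dual quiver used in \cite{Izo}: each internal end of an edge contributes half an arrow across that edge, with a white end on its left or a black end on its right. The bracket on $\F(\Gamma)$ is the \emph{log-canonical} bracket $\{y_a,y_b\}=q_{ab}y_ay_b$. In other words,
\[
\{F_1,F_2\}=q(DF_1,DF_2),\qquad\text{where}\quad DF(a):=y_a\frac{\partial F}{\partial y_a}.
\]
Because of the relation $\prod y_a=1$, the function $DF$ is defined only up to an additive constant, which does not affect $q$.

Let $r(\xi)$ be the strictly upper triangular part of a matrix $\xi$ minus its strictly lower triangular part. The \emph{standard bracket} on $GL_n$ is
\begin{equation}\label{standard}
\{f_1,f_2\}=\tfrac12\tr\bigl(r(\nabla f_1)\nabla f_2\bigr)-\tfrac12\tr\bigl(r(\nabla' f_1)\nabla' f_2\bigr).
\end{equation}
Here $\nabla f(A)$ and $\nabla'f(A)$ are the gradients at $\xi=0$, with respect to the trace form, of the functions $f(Ae^{\xi})$ and $f(e^{\xi}A)$ on the Lie algebra. In terms of matrix units, $\nabla A_{ij}=E_{ji}A$ and $\nabla'A_{ij}=AE_{ji}$, so \eqref{standard} reads
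\begin{equation}\label{entries}
\{A_{ij},A_{kl}\}=\tfrac12\bigl(\sgn(k-i)+\sgn(l-j)\bigr)A_{kj}A_{il}.
\end{equation}

\begin{theorem}[Gekhtman, Shapiro, Vainshtein]\label{typeA}
For any perfectly orientable plabic graph $\Gamma$, the entries of $A=\Meas(y)$, as functions on $\F(\Gamma)$, satisfy \eqref{entries}.
\end{theorem}

\subsection{Plabic graphs and the symplectic and orthogonal groups}

\paragraph{Move symmetry.}
A \emph{square} is a face $s$ bounded by a cycle of four trivalent vertices of alternating colors. The \emph{square move} at $s$ changes these four colors and inverts $y_s$. It also multiplies the weight of the face across each side by $1+y_s$ if $\partial s$ runs along that side from black to white, and by $(1+y_s^{-1})^{-1}$ otherwise. The move is defined for $y_s\ne-1$, and it preserves perfect orientability and the boundary measurement matrix \cite[Lemma 12.2]{Pos}.\footnote{Preservation of the matrix is what determines the rule in \cite{Izo}. The figure there shows the two factors in the opposite positions, which corresponds to clockwise face weights.}

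The \emph{midline} is the horizontal axis of symmetry of the rectangle. Call a square \emph{axial} if two of its opposite corners lie on the midline, and let $\mu$ denote the square moves at all axial squares. Let $\Gamma^*$ be the mirror image of $\Gamma$ in the midline with all colors exchanged, and let $y^*\in\F(\Gamma^*)$ be the mirror image of a weighting $y$.

\begin{definition}[\cite{Izo}]
A plabic graph $\Gamma$ is \emph{move-symmetric} if $(\mu\Gamma)^*=\Gamma$. In this case $\sigma(y):=(\mu y)^*$ is a rational self-map of $\F(\Gamma)$. Its fixed points form the space $\Fms(\Gamma)$ of \emph{move-symmetric weightings}.
\end{definition}

Apart from its colors, such a graph is symmetric, so each face $a$ has a mirror image $a'$. Each axial square is its own mirror image, and no two of them share a side.\footnote{A trivalent vertex on the midline has one edge along the midline and two mirror edges. If a side of an axial square lay on the midline, so would the opposite side, the other two sides would be doubled by reflection, and the four corners would form a component missing the boundary. So the square lies between the two mirror edges at each of its midline corners. It is therefore symmetric and is determined by any one of its sides.} Hence
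\begin{equation}\label{sigma}
\sigma(y)_s=y_s^{-1}\quad\text{for axial squares }s,\qquad
\sigma(y)_{a'}=c_ay_a\quad\text{for all other faces }a,
\end{equation}
where $c_a$ depends only on the weights of axial squares. Since $y_s\neq-1$, the space $\Fms(\Gamma)\subset\F(\Gamma)$ is given by
\begin{equation}\label{locus}
y_s=1,\qquad y_{a'}/y_a=c_a,
\end{equation}
and here each $c_a$ is a constant power of $2$.

\paragraph{The main result.}
For $i\in[n]$ write $i':=n+1-i$, and put
\[
\Omega:=\sum_i(-1)^{i+1}E_{ii'},\qquad G:=\{A\in GL_n\mid A\Omega A^t=\Omega\}.
\]
The group $G$ is symplectic for even $n$ and orthogonal for odd $n$. It is the fixed subgroup of the involutive automorphism
\[
\tau(A):=\Omega (A^{-1})^t\,\Omega^{-1},\qquad\text{that is,}\qquad \tau(A)_{ij}=(-1)^{i+j}(A^{-1})_{j'i'}.
\]
Its standard bracket is given by \eqref{standard}, with gradients taken in the Lie algebra of $G$.

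\begin{theorem}[Izosimov]\label{main}
Let $\Gamma$ be a perfectly orientable move-symmetric $n\times n$ plabic graph.
\begin{enumerate}
\item If $y\in\Fms(\Gamma)$, then $\Meas(y)\in G$. If $y$ is also positive, then $\Meas(y)$ is a totally nonnegative element of $G$.
\item The formula
\begin{equation}\label{ms}
\{y_a,y_b\}_{ms}:=\tfrac14\,(q_{ab}+q_{a'b}+q_{ab'}+q_{a'b'})\,y_ay_b
\end{equation}
defines a log-canonical Poisson bracket on $\Fms(\Gamma)$. It is multiplicative, meaning that concatenation is a Poisson map, and $\Meas\colon\Fms(\Gamma)\dashrightarrow G$ takes it to the standard bracket.
\end{enumerate}
\end{theorem}

\begin{example}
Here is a move-symmetric weighted graph and its matrix, with $\varepsilon:=y_1y_2y_3=\pm1$.
\[
\begin{tikzpicture}[scale=0.7,baseline=-0.5ex,
 b/.style={draw,circle,fill=black,inner sep=0pt,minimum size=4pt},
 w/.style={draw,circle,fill=white,inner sep=0pt,minimum size=4pt}]
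\draw[dashed] (-2.5,-2.4) rectangle (2.5,2.4);
\draw (-2.5,1.6)--(2.5,1.6) (-2.5,-1.6)--(2.5,-1.6);
\draw (-2.5,0)--(-0.7,0) (0.7,0)--(2.5,0) (0,0.7)--(0,1.6) (0,-0.7)--(0,-1.6);
\draw (-0.7,0)--(0,0.7)--(0.7,0)--(0,-0.7)--cycle;
\node[b] at (-0.7,0) {}; \node[b] at (0.7,0) {}; \node[b] at (0,-1.6) {};
\node[w] at (0,0.7) {}; \node[w] at (0,-0.7) {}; \node[w] at (0,1.6) {};
\node at (0,0) {$1$};
\node at (0,2.03) {$y_1$}; \node at (0,-2.05) {$y_1$};
\node at (-1.4,0.8) {$y_2$}; \node at (-1.4,-0.8) {$y_2/2$};
\node at (1.4,0.8) {$y_3$}; \node at (1.4,-0.8) {$2y_3$};
\end{tikzpicture}
\qquad\qquad
A=\begin{pmatrix} y_1^{-1}&0&0\\ 2\varepsilon y_3&\varepsilon&0\\ 2y_1y_3^2&2y_1y_3&y_1\end{pmatrix}.
\]
We have $q_{31}=q_{3'1'}=\frac12$ and $q_{3'1}=q_{31'}=0$, so $\{y_3,y_1\}_{ms}=\frac14y_3y_1$.
\end{example}

The two parts of Theorem~\ref{main} are proved in Sections~\ref{sec:group} and~\ref{sec:poisson}. Section~\ref{sec:A} proves Theorem~\ref{typeA} and can be skipped by a reader who accepts \cite{GSV}. Section~\ref{sec:tp} shows that the nonnegativity statement also holds in Lusztig's sense.

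\section{The matrix of a move-symmetric graph}\label{sec:group}

\paragraph{The main lemma.}
Both parts of Theorem~\ref{main} use the following identity.

\begin{lemma}\label{equiv}
For a perfectly orientable move-symmetric graph, $\Meas(y)$ is generically invertible, and $\Meas\circ\,\sigma=\tau\circ\Meas$ on $\F(\Gamma)$.
\end{lemma}

Equivalently, $\Meas(\sigma(y))\,\Omega\,\Meas(y)^t=\Omega$. At a fixed point of $\sigma$ this says that $\Meas(y)\in G$. Together with \eqref{flow}, it gives the first part of Theorem~\ref{main}.

Note also that $\Meas$ is defined on a dense subset of $\Fms(\Gamma)$. Indeed, the weights of the top and bottom faces do not occur in $Z_{\emptyset,\emptyset}$, and on $\Fms(\Gamma)$ the relation $\prod y_a=1$ merely determines them up to sign. So the substitutions \eqref{locus} turn $Z_{\emptyset,\emptyset}$ into a Laurent polynomial with positive coefficients in independent variables.

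\paragraph{Cramer's rule for orientations.}
Square moves preserve the matrix, so Lemma~\ref{equiv} is the next statement applied to the graph $\mu\Gamma$.

\begin{proposition}
Let $\Gamma$ be a plabic graph such that $\Gamma$ and $\Gamma^*$ are perfectly orientable. Then $A=\Meas(y)$ is generically invertible, and $\Meas(y^*)=\tau(A)$.
\end{proposition}

\begin{proof}
View an orientation as a $1$-chain, the sum of its directed edges. An admissible orientation has \emph{type} $(I,J)$ if $I$ is its set of sinks on the left side and $J$ is its set of sources on the right side. Fix a perfect orientation $O_0$ of $\Gamma$. Reversing a flow in $O_0$ gives an admissible orientation. Conversely, at each internal vertex, an admissible orientation $O$ either agrees with $O_0$ or differs from it in exactly one incoming and one outgoing edge, so $\frac12(O_0-O)$ is a flow. Therefore
\[
Z_{I,J}=\sum_{O\text{ of type }(I,J)}\wt\bigl(\tfrac12(O_0-O)\bigr).
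\]
The same holds for the flow sums $Z^*_{I,J}$ of $(\Gamma^*,y^*)$, taken with respect to a perfect orientation $O_1$ of $\Gamma^*$.

For a $1$-chain $c$ on $\Gamma$, let $c^*$ be its mirror image with all edges reversed. This operation preserves weights, because it takes counter-clockwise face boundaries to counter-clockwise face boundaries. Since reversal compensates for the exchange of colors, it is a bijection from the admissible orientations of $\Gamma$ to those of $\Gamma^*$. It takes type $(I,J)$ to type $(I^*,J^*)$, where $I^*:=\{i'\mid i\notin I\}$. Hence
\[
Z^*_{I^*,J^*}=M\,Z_{I,J},\qquad\text{where }M:=\wt\bigl(\tfrac12(O_1-O_0^*)\bigr)\text{ does not depend on }I,J.
\]
In particular, $MZ_{[n],[n]}=Z^*_{\emptyset,\emptyset}\not\equiv0$, so $\det A\not\equiv 0$. By \eqref{flow} and Cramer's rule,
\[
\Meas(y^*)_{ij}=\frac{Z^*_{\{i\},\{j\}}}{Z^*_{\emptyset,\emptyset}}
=\frac{Z_{[n]\setminus i',\,[n]\setminus j'}}{Z_{[n],[n]}}
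=\frac{\det A_{[n]\setminus i',\,[n]\setminus j'}}{\det A}
=(-1)^{i+j}(A^{-1})_{j'i'}=\tau(A)_{ij}.\qedhere
\]
\end{proof}

\section{The Poisson property in types $B$ and $C$}\label{sec:poisson}

In this section we prove the second part of Theorem~\ref{main}. For a function $h$ on faces, put $\bar h(a):=\frac12(h(a)+h(a'))$. Then \eqref{ms} becomes
\begin{equation}\label{average}
\{F_1,F_2\}_{ms}=q\bigl(\overline{DF_1},\overline{DF_2}\bigr).
\end{equation}

\paragraph{The bracket is well defined.}
Like any log-canonical formula, \eqref{ms} defines a Poisson bracket on the torus with independent coordinates $y_a$. By \eqref{locus}, $\Fms(\Gamma)$ is a common level set of the monomials $\prod y_a$, $\,y_{a'}/y_a$, and $y_s$. So the bracket restricts to $\Fms(\Gamma)$ provided that each such monomial $F$ commutes with all functions. For the first kind $\overline{DF}$ is constant on faces, and for the second it is zero. For $F=y_s$, the quantity $q(\overline{DF},\bar h)$ is proportional to the alternating sum of $\bar h$ over the faces across the four sides of $s$. This sum vanishes, because the reflection exchanges the sides of $s$ in adjacent pairs.

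\paragraph{Multiplicativity.}
Let $\Gamma$ be the concatenation of $\Gamma_1$ and $\Gamma_2$, and let $\pi_m$ send each face of $\Gamma_m$ to the face of $\Gamma$ containing it. By the chain rule, the pullback of a function $F$ has logarithmic derivatives $DF\circ\pi_m$ along the $m$th factor. The internal vertices of $\Gamma$ are those of $\Gamma_1$ and $\Gamma_2$, so \eqref{q} gives
\[
q_\Gamma(h_1,h_2)=\sum_{m=1,2}q_{\Gamma_m}(h_1\circ\pi_m,\,h_2\circ\pi_m).
\]
Since $\pi_m$ commutes with the reflection, we have $\overline{h\circ\pi_m}=\bar h\circ\pi_m$. Hence concatenation is Poisson for \eqref{average}.

\paragraph{The boundary measurement map is Poisson.}
The point is that averaging has no effect on invariant functions.

\begin{lemma}\label{even}
If a $\sigma$-invariant rational function $F$ on $\F(\Gamma)$ is regular at $y\in\Fms(\Gamma)$, then $\overline{DF}=DF$ at $y$.
\end{lemma}

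\begin{proof}
Let $a\neq a'$, and define $y(t)$ by multiplying $y_a$ by $e^t$ and $y_{a'}$ by $e^{-t}$. The weights of axial squares do not change, so \eqref{sigma} gives $\sigma(y(t))=y(-t)$. Thus $F(y(t))$ is even in $t$, and its derivative $DF(a)-DF(a')$ at $t=0$ vanishes.
\end{proof}

Take two regular functions $f_1,f_2$ on $G$. Extend them to $GL_n$, and make the extensions $\tau$-invariant by averaging. By Lemma~\ref{equiv}, the functions $F_m:=f_m\circ\Meas$ are $\sigma$-invariant. For $y\in\Fms(\Gamma)$ and $A=\Meas(y)$, we get
\[
\{F_1,F_2\}_{ms}(y)=\{F_1,F_2\}(y)=\{f_1,f_2\}_{GL_n}(A)=\{f_1,f_2\}_{G}(A).
\]
The first equality is Lemma~\ref{even}, and the second is Theorem~\ref{typeA}. For the third, note that $d\tau(\xi)=-\Omega\xi^t\Omega^{-1}$ preserves the trace form. As $\tau$ fixes both $f_m$ and $A$, the gradients $\nabla f_m(A)$ and $\nabla'f_m(A)$ are fixed by $d\tau$. So they lie in the Lie algebra of $G$ and coincide with the gradients of $f_m|_G$, and \eqref{standard} has the same value for both groups. This finishes the proof of Theorem~\ref{main}. \qed

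\begin{remark}
In \cite{Izo}, two functions on $\Fms(\Gamma)$ are bracketed by taking $\sigma$-invariant extensions to $\F(\Gamma)$. By Lemma~\ref{even}, the result is \eqref{ms}. So our bracket is the same as the one constructed there.
\end{remark}

\section{The Poisson property in type $A$}\label{sec:A}

Here we prove Theorem~\ref{typeA}. Exchanging two source indices will remove the minus sign from \eqref{q}, after which the areas add up to the area of a single polygon.

\paragraph{Derivatives of path sums.}
Fix a perfect orientation and edge weights $x_e$. The incoming edges at each vertex are consecutive, so we may redraw the graph in such a way that every edge starts and ends horizontally, pointing to the right. The winding index of a path is then the sum of those of its edges, and its signed weight is the product of the numbers $z_e:=(-1)^{\wind(e)}x_e$ along it.

Let $L_i(v)$ be the sum of these products over all paths from source $i$ to a vertex $v$, and let $R_j(v)$ be the sum over all paths from $v$ to sink $j$. These are rational functions, being entries of $(1-W)^{-1}$, where $W$ is the adjacency matrix with weights $z_e$. Put $h^{ij}:=DA_{ij}$. For an edge $e$ from $u$ to $v$,
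\begin{equation}\label{jump}
h^{ij}(\text{face to the left of }e)-h^{ij}(\text{face to the right of }e)
=x_e\frac{\partial A_{ij}}{\partial x_e}=L_i(u)\,z_e\,R_j(v).
\end{equation}
The first equality is the chain rule. The second comes from cutting a path at each of its passages through $e$.

\paragraph{Exchanging the sources.}
At a white vertex $v$ all edges but one are outgoing. So the values of $h^{ij}$ around $v$ are determined, up to a constant, by the jumps \eqref{jump} across the outgoing edges. They therefore form a sequence $\mathrm{const}+L_i(v)\beta_j$, where the sequence $\beta_j$ does not depend on $i$. In the same way, around a black vertex they form a sequence $\mathrm{const}+R_j(v)\alpha_i$, where $\alpha_i$ does not depend on $j$. Thus
\[
S_v(h^{ij},h^{kl})=
\begin{cases}
L_i(v)L_k(v)\,S(\beta_j,\beta_l)&\text{if $v$ is white},\\
R_j(v)R_l(v)\,S(\alpha_i,\alpha_k)&\text{if $v$ is black}.
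\end{cases}
\]
The first expression is symmetric in $i$ and $k$, and the second is skew-symmetric. Consequently,
\[
\{A_{ij},A_{kl}\}=q(h^{ij},h^{kl})=\sum_v S_v(h^{kj},h^{il})=S_\partial(h^{kj},h^{il}),
\]
where $S_\partial$ is \eqref{area} for the counter-clockwise sequence of faces along the boundary of the rectangle. The last equality holds because each edge contributes two opposite terms to $\sum_vS_v-S_\partial$, one at each end.

\paragraph{The boundary polygon.}
Normalize all $h^{ij}$ to vanish on the bottom face. By \eqref{jump}, as we go up either side of the rectangle, $h^{ij}$ jumps by $A_{ij}$ at source $i$ or at sink $j$, and nowhere else. Going up the right side, the point $(h^{kj},h^{il})$ therefore moves from $(0,0)$ to $(A_{kj},A_{il})$, with a horizontal step at sink $j$ and a vertical step at sink $l$. This contributes $\frac12\sgn(l-j)A_{kj}A_{il}$ to \eqref{area}. Going down the left side, it returns to $(0,0)$, with a horizontal step at source $k$ and a vertical step at source $i$. This contributes $\frac12\sgn(k-i)A_{kj}A_{il}$. The sum is \eqref{entries}. \qed

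\section{Total nonnegativity in the sense of Lusztig}\label{sec:tp}

Put $e_i:=E_{i,i+1}$, so that $d\tau(e_i)=e_{n-i}$. Lusztig's nonnegative part of $G$ \cite{Lus} is the monoid $G^{\ge0}$ generated by the positive diagonal matrices in $G$, the matrices $\exp(t(e_i+e_{n-i}))$ with $t\ge0$, and their transposes. By the following result of \cite[Section 6]{Izo}, positive weightings in Theorem~\ref{main} are mapped to this monoid.

\begin{proposition}
Every totally nonnegative matrix $A\in G$ belongs to $G^{\ge0}$.
\end{proposition}

As in \cite{Izo}, we rely on uniqueness of factorizations in type $A$. The count of lengths of signed permutations made there is replaced by Steinberg's argument with descents \cite{Ste}. We use two classical facts, see \cite{Cry}, \cite[Section 2]{Lus}, and \cite[Theorem 1.3]{FZ}.
\begin{itemize}
\item An invertible totally nonnegative matrix factors uniquely as $LHU$, where $L$ and $U$ are lower and upper unitriangular and $H$ is diagonal. All three factors are totally nonnegative.
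\item The totally nonnegative upper unitriangular matrices form a disjoint union of cells $N(w)$ indexed by permutations $w$ of $[n]$. For any reduced expression $w=s_{i_1}\cdots s_{i_m}$, the map $(t_1,\dots,t_m)\mapsto\exp(t_1e_{i_1})\cdots\exp(t_me_{i_m})$ is a bijection $\R_{>0}^m\to N(w)$.
\end{itemize}

\begin{proof}
Write $A=LHU$. Since $\tau$ preserves the shape of each factor, all three lie in $G$. As $\tau$ commutes with transposition, it suffices to treat $U\in N(w)\cap G$, which we do by induction on the length of $w$. For $w=1$ we have $U=1$.

Let $w\mapsto\bar w$ be the automorphism $s_i\mapsto s_{n-i}$. Then $\tau(N(w))=N(\bar w)$, and so $\bar w=w$. If $s_i$ is a left descent of $w$, then so is $s_{n-i}$. Hence $w=w_1w_2$ with lengths adding, where $w_1$ is the longest element of $\langle s_i,s_{n-i}\rangle$. Both $w_1$ and $w_2$ are fixed by the automorphism. The factorization $U=U_1U_2$ with $U_m\in N(w_m)$ is unique, so $\tau$ fixes both factors.

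The matrix $\log U_1$ is a $d\tau$-fixed linear combination of $e_i$, $e_{n-i}$, and $[e_i,e_{n-i}]$. Since $d\tau$ exchanges the first two and negates the third, $U_1=\exp(t(e_i+e_{n-i}))$, and the $(i,i+1)$ entry shows that $t\ge0$. Finally, $U_2\in G^{\ge0}$ by induction.
\end{proof}

\end{document}
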